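\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}

\title[I-surfaces with one T-singularity: a short proof]{A short proof of the classification of I-surfaces with one T-singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franciosi, Pardini, Rana and Rollenske determined the stable surfaces with $K^2=1$, $p_g=2$ and $q=0$ that are smooth apart from one non-canonical T-singularity. We derive their theorem directly from the canonical pencil, without any a priori bound on the singularity. The proof also sharpens their bound in index $2$ and completes their construction in index $3$.
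\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Surfaces of general type with small invariants are the natural place to look for explicit descriptions of the moduli space of stable surfaces introduced in \cite{KSB}. A much studied case is that of \emph{I-surfaces}, the stable surfaces with $K_X^2=1$, $p_g=2$ and $q=0$. The Gorenstein ones were described in \cite{FPR}, and those with a single T-singularity were classified by Franciosi, Pardini, Rana and Rollenske \cite[Thm.~1.1]{FPRR}. The consequences for the moduli space, which we do not revisit, are drawn in \cite{FPRR,CFPRR}.

The purpose of this note is to give a short proof of that classification, in the following form.

\begin{thm}\label{thm: main}
Suppose that the I-surface $X$ is smooth except for one non-canonical T-singularity. Then $X$ belongs to one of the rows of this table:
\begin{center}
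\begin{tabular}{cll}
\toprule
Cartier index & T-singularity & Construction\\
\midrule
$2$ & $\frac1{4d}(1,2d-1)$, $d\le 29$ & Example \ref{ex: 2}\\[2pt]
$3$ & $\frac1{18}(1,5)$ & Example \ref{ex: 3}\\[2pt]
$5$ & $\frac1{25}(1,14)$ & Example \ref{ex: 5}\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

The statement differs from that of \cite{FPRR} in two places. The bound given there is $d\le32$. Also, the construction in index $3$ starts from an elliptic surface with one reducible fibre, which in \cite[\S3.2]{FPRR} is of type $I_2$. The types $III$, $I_3$ and $IV$ have to be admitted too, and all of them occur (Remark \ref{rem: existence}).

Two earlier routes lead to the list of singularities, and both pass through much more general results. The proof in \cite{FPRR} rests on the bound of Rana and Urz\'ua for the length of a T-singularity and on their classification of the surfaces attaining it \cite[Thms.~1.1 and 3.2]{RU}. Monreal, Negrete and Urz\'ua \cite[Thm.~1.10]{MNU} allow any number of T-singularities. They use an inequality obtained by refining the methods of \cite{RU}, and a classification of ``small surfaces'' by means of P-resolutions. Both approaches require a case analysis of how the exceptional divisors over the minimal model can meet a T-string.

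Two observations replace this analysis here. Let $K$ be the canonical class of the minimal resolution, $C$ the exceptional string, $K+\Delta$ the pull-back of $K_X$, and $|F|$ the moving part of $|K|$, which is an elliptic pencil.
\begin{itemize}
\item Each of $\Delta$ and $C-\Delta$ has degree at most $1$ on $F$. Hence $CF\le2$, and $CF=2$ is the case of index $2$ (Lemma \ref{lem: pencil}).
\item If $CF=1$, a fibre containing a $(-1)$-curve also contains a reduced curve $R$ such that $K+R$ is non-negative on all components of the fibre. As $(K+R)F=0$, the fibre is a cycle, and it can be blown down in only one way (Lemmas \ref{lem: cycle} and \ref{lem: arm}).
\end{itemize}
Apart from textbook surface theory, the only input is the recursive description of T-strings.

Several ingredients are not new. The constructions come from \cite{FPRR} and, in index $5$, from \cite{RU}. Intersecting the moving and fixed parts of $|K|$ with $K+\Delta$ is the usual way to prove inequalities of Noether type; see \cite{Chen,AEHK}, and compare Lemma \ref{lem: pencil} with \cite[Lemma 3.1]{Chen}. The identities of Lemma \ref{lem: numerical} are well known \cite[\S2]{RU}. The appearance of T-strings on blow-ups of $I_k$ fibres goes back to Kawamata (see \cite[\S4]{Urzua}), and the equality $N=1$ in the proof of Proposition \ref{prop: section} is an instance of the formula in \cite[Thm.~1.6(1)]{MNU}.

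\medskip\noindent
\textbf{Notation and conventions:} The ground field is $\mathbb C$. Linear and numerical equivalence are written $\sim$ and $\equiv$. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. A string of type $[b_1,\dots,b_r]$ is a chain of $(-b_i)$-curves, and $2^j$ stands for $j\ge0$ consecutive entries $2$. On the Hirzebruch surface $\F_n$ we write $\Gamma$ for a ruling, $\sigma_\infty$ for the negative section, and $\sigma_0=\sigma_\infty+n\Gamma$.

\section{Preliminaries}

\subsection{T-singularities}\label{sec: T}
The non-canonical T-singularities are the cyclic quotient singularities $\frac1{dn^2}(1,dna-1)$ with $n\ge2$ and $\gcd(a,n)=1$; the number $n$ is the Cartier index. Their minimal resolutions are the \emph{T-strings}. We call the strings
\[
[4]\quad(d=1),\qquad [3,2^{d-2},3]\quad(d\ge2)
\]
\emph{initial}. They have $d$ components and resolve $\frac1{4d}(1,2d-1)$. By \cite[Prop.~3.11]{KSB}, the T-strings are exactly the strings generated from the initial ones by the move
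\[
[b_1,\dots,b_r]\longmapsto[2,b_1,\dots,b_{r-1},b_r+1]
\]
and its mirror image. The \emph{weight} $\sum(b_i-2)$ is $2$ for an initial string and grows by $1$ with each move. Therefore:
\begin{itemize}
\item[(T1)] a T-string of weight $2$ is initial;
\item[(T2)] a T-string of weight $w>2$ has exactly one end equal to $2$. Removing this end and lowering the other one by $1$ gives a T-string of weight $w-1$, its \emph{reduction}.
\end{itemize}

\subsection{T-singular surfaces}\label{sec: surf}
Let $X$ be a normal projective surface whose only singular point is a non-canonical T-singularity. Let $f\colon S\to X$ be the minimal resolution, with exceptional string $C=C_1+\dots+C_r$, and put
\[
K=K_S,\qquad H=f^*K_X=K+\Delta,\qquad \Delta=\sum a_iC_i .
\]
The intersection form on the $C_i$ is negative definite, $KC_i=b_i-2\ge0$, and $KC$ is the weight of $C$. The singularity is log terminal and not canonical, so $0<a_i<1$ for all $i$. For an initial string $\Delta=\frac12C$. The singularity is also rational, so $S$ and $X$ have the same $p_g$ and $q$. Since $HC_i=0$, we have $K_X^2=H^2=HK$. By the Nakai--Moishezon criterion, $X$ is stable if and only if $H^2>0$ and
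\begin{equation}\label{eq: ample}
H\Theta>0\quad\text{for every irreducible curve }\Theta\not\subset C.
\end{equation}
Conversely, a T-string on a smooth projective surface can always be contracted to give such a projective surface $X$ \cite{Artin}.

\subsection{Elliptic fibrations}\label{sec: ell}
We refer to \cite[Chs.~III and V]{BHPV}. Let $S\to\pp^1$ be an elliptic fibration with fibre class $F$. A component $\Theta$ of a reducible fibre has $\Theta^2<0$, so by adjunction either it is a $(-1)$-curve or $K_S\Theta\ge0$. Successively contracting $(-1)$-curves in fibres gives the relatively minimal model $\eta\colon S\to Y$.

Assume that there is a section and that $p_g=2$, $q=0$. Then no fibre is multiple, and the canonical bundle formula reads $K_Y\sim F$. So on $Y$ the sections are $(-3)$-curves and the components of reducible fibres are $(-2)$-curves. The fibres of $Y$ with two or three components are those of type $I_2$, $III$, $I_3$ and $IV$.

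\section{The examples}

We recall the three constructions and check that they yield I-surfaces. Section \ref{sec: proof} uses only their definitions.

\subsection{The case of index $2$}

\begin{example}\label{ex: 2}
On $\F_2$ choose $D\in|4\sigma_0+2\Gamma|$, smooth outside $\sigma_\infty$ and not having $\sigma_\infty$ as a component. Let $\pi\colon S\to\F_2$ be the minimal resolution of the double cover branched on $D$. The surface $X$ is obtained by contracting $C=\pi^*\sigma_\infty$.

We have $D\sigma_\infty=2$. If $D$ meets $\sigma_\infty$ in two points, as a general $D$ does, then $C$ is a $(-4)$-curve. Otherwise there are local coordinates in which $\sigma_\infty=\{t=0\}$ and $D=\{x^2=t^{d-1}\}$ with $d\ge2$. The cover is then locally $vw=t^{d-1}$, and $C$ is a reduced string of type $[3,2^{d-2},3]$. The double cover formulae give $K\sim\pi^*\Gamma$, $p_g=2$ and $q=0$. Thus $H\equiv\frac12\pi^*\sigma_0$ has square $1$ and satisfies \eqref{eq: ample}.
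\end{example}

\subsection{The cases of index $3$ and $5$}
Let $Y\to\pp^1$ be a relatively minimal elliptic surface with $p_g=2$, $q=0$, a section $A$ and an irreducible singular fibre $F_1$. (Its Weierstrass model is the double cover of $\F_6$, branched on $\sigma_\infty$ and a curve in $|3\sigma_0|$, that appears in \cite{FPRR}.) The singular point $Q$ of $F_1$ does not lie on $A$. Curves that miss $Q$ keep their names after blowing up.

\begin{example}\label{ex: 3}
Assume that $Y$ has exactly one reducible fibre, of type $I_2$, $III$, $I_3$ or $IV$, and let $U$ be its component meeting $A$. Let $S$ be the blow-up of $Y$ at $Q$, and $V_1$ the strict transform of $F_1$. The string $C=U+A+V_1$ has type $[2,3,4]$. Contracting it gives a surface $X$ with a point $\frac1{18}(1,5)$.
\end{example}

\begin{example}\label{ex: 5}
Assume that $Y$ has no reducible fibre. Let $S$ be obtained by blowing up $Q$, and then a point where the exceptional curve meets the strict transform of $F_1$. Let $V_1,V_2\subset S$ be the strict transforms of $F_1$ and of the first exceptional curve. The string $C=A+V_1+V_2$ has type $[3,5,2]$. Contracting it gives a surface $X$ with a point $\frac1{25}(1,14)$.
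\end{example}

The coefficients of $\Delta$ are $(\frac13,\frac23,\frac23)$ in the first example and $(\frac35,\frac45,\frac25)$ in the second, so $H^2=K^2+K\Delta=1$ in both. The last exceptional curve $E$ has $HE=\frac13$, respectively $HE=\frac15$. Any other irreducible curve $\Theta\not\subset C$ is not exceptional over $Y$, and it is horizontal or meets $C$. Hence $H\Theta\ge F\Theta+\Delta\Theta>0$, and $X$ is an I-surface.

\begin{rem}\label{rem: existence}
Surfaces $Y$ of all these kinds exist. Consider
\[
y^2=x^3+h(x,t)+\lambda t^{18},\qquad h=t,\quad x^2+t^2,\quad tx,\quad x^2+t^3,\quad t^2,
\]
with $\lambda$ general. The fibre at $t=\infty$ is smooth. Over $t\ne0,\infty$ the surface is a general level set of $(y^2-x^3-h)/t^{18}$, so it is smooth and the fibres there are irreducible. The Kodaira fibre at $t=0$ has type $II$, $I_2$, $III$, $I_3$, $IV$ respectively. We have $p_g=2$, $q=0$ and Euler number $36$, so there are further singular fibres to serve as $F_1$.

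The surface $X$ determines $Y$, which is the minimal model of its resolution. So the four fibre types in Example \ref{ex: 3} lead to different surfaces, and none of them can be left out of Theorem \ref{thm: main}.
\end{rem}

\section{The classification: proof of Theorem \ref{thm: main}}\label{sec: proof}

From now on $X$ is as in Theorem \ref{thm: main} and the notation is that of \S\ref{sec: surf}. In particular $HK=1$.

\begin{lem}\label{lem: numerical}
We have $K(C-\Delta)=1$ and $KC=2-K^2$.
\end{lem}

\begin{proof}
From $HC=0$ we get $KC=-\Delta C$. Adjunction on the components of the string then gives
\[
K(C-\Delta)=-(K+C)\Delta=a_1+a_r,
\]
which lies strictly between $0$ and $2$. It is an integer, because $K\Delta=1-K^2$. Both claims follow.
\end{proof}

Write $|K|=|F|+Z$, where $Z$ is the fixed part and $F$ is a general member of the moving part.

\begin{lem}\label{lem: pencil}
The pencil $|F|$ defines an elliptic fibration $g\colon S\to\pp^1$. Either $CF=1$, or $CF=2$ and $K\sim F$.
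\end{lem}

\begin{proof}
As $F$ and $H$ are nef, the three terms on the right of
\begin{equation}\label{eq: sum}
1=HK=KF+\Delta F+HZ
\end{equation}
are non-negative. Suppose that the integer $KF$ is not zero. Then $\Delta F=HZ=0$, so $FC_i=0$ for all $i$ and $Z$ is supported on $C$. The non-zero divisor $Z+\Delta\equiv H-F$ is then supported on $C$ and orthogonal to every $C_i$, against negative definiteness.

So $0=KF=F^2+FZ$, whence $F^2=FZ=0$. Thus $|F|$ defines a morphism $g\colon S\to\pp^1$, and $Z$ is vertical. Since $q=0$, the Stein factorization of $g$ passes through a map $\pp^1\to\pp^1$, of degree $h^0(F)-1=1$. The fibres are therefore connected, of genus $1$.

Next, $FC_i\le KC_i$ for every $i$. Indeed, if $C_i$ is vertical then $FC_i=0\le KC_i$, and if $C_i$ is horizontal then $ZC_i\ge0$. As $C-\Delta$ is effective, Lemma \ref{lem: numerical} gives $(C-\Delta)F\le(C-\Delta)K=1$. Adding $\Delta F=1-HZ$ from \eqref{eq: sum}, we obtain
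\[
CF\le2-HZ .
\]
Moreover $CF\ge\Delta F=HF>0$, so $CF$ is $1$ or $2$. If $CF=2$ then $HZ=0$, so $Z$ is supported on $C$. Then $Z^2=KZ\ge0$, which forces $Z=0$.
\end{proof}

\begin{prop}\label{prop: bisection}
If $CF=2$, then $X$ arises from Example \ref{ex: 2}, and its singularity is $\frac1{4d}(1,2d-1)$ with $d\le29$.
\end{prop}

\begin{proof}
The weight of $C$ is $KC=FC=2$. By (T1) the string is initial, say with $d$ components, and $2H\equiv2F+C$. Since $K^2=0$ and $\chi(\OO_S)=3$, Noether's formula gives $e(S)=36$, hence $h^{1,1}(S)=30$. The classes of $H,C_1,\dots,C_d$ are linearly independent, so $d\le29$.

The line bundle $\OO_S(2F+C)$ has degree $0$ on each $C_i$, so it is trivial on $C$. The group $H^1(2F)=H^1(K+F)$ is dual to $H^1(-F)$, which vanishes because $q=0$ and $F$ is smooth and connected. Hence a nowhere vanishing section on $C$ lifts to $S$, and some $G\in|2F+C|$ is disjoint from $C$. The equations of $G$ and $C$ give a surjection
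\[
g^*\bigl(\OO_{\pp^1}\oplus\OO_{\pp^1}(2)\bigr)\longrightarrow\OO_S(2F+C),
\]
that is, a morphism $\pi\colon S\to\F_2$ with $\pi^*\Gamma\sim F$ and $\pi^*\sigma_\infty=C$. Its degree is $CF=2$.

A curve contracted by $\pi$ is orthogonal to $H$ and $K$, so it is a $(-2)$-curve of $C$. Thus $S$ is the minimal resolution of a double cover of $\F_2$ whose only possible singularity is a point $A_{d-2}$ over $\sigma_\infty$. The branch curve $D$ is therefore smooth outside $\sigma_\infty$, and it does not contain $\sigma_\infty$ because $C$ is reduced. Finally $\pi^*\Gamma\sim K\equiv\pi^*(-2\sigma_0+\frac12D)$ gives $D\sim4\sigma_0+2\Gamma$.
\end{proof}

We turn to the case $CF=1$. Now one component $A$ of $C$ is a section of $g$ and the others are vertical. We call the connected components of $C-A$ the \emph{arms}. There are at most two of them, and they lie in different fibres, since each meets $A$ and $AF=1$. Let $\eta\colon S\to Y$ be the relatively minimal model; by \S\ref{sec: ell}, $K_Y$ is the class of a fibre.

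We say that smooth rational curves $V_1,\dots,V_t$ form a \emph{cycle} if $t=2$ and $V_1V_2=2$, or if $t\ge3$, cyclically consecutive curves have intersection number $1$, and all other pairs are disjoint. The condition is purely numerical, so it covers two tangent curves and three concurrent ones.

\begin{lem}\label{lem: cycle}
Assume $CF=1$, and let $\Phi$ be a fibre of $g$ containing a $(-1)$-curve. Then $\Phi$ is supported on an arm $V=V_1+\dots+V_s$, numbered starting from $A$, and a single $(-1)$-curve $E$. The curves $V_1,\dots,V_s,E$ form a cycle.
\end{lem}

\begin{proof}
Let $E\subset\Phi$ be any $(-1)$-curve. By \eqref{eq: ample} we have $\Delta E>1$, hence $CE\ge2$. As $AE\le1$, the curve $E$ meets an arm $V$, which must be the unique arm in $\Phi$. The only component of $\Phi$ that meets $A$ is then $V_1$. So $AE=0$ and
\begin{equation}\label{eq: twice}
VE\ge2\quad\text{for every $(-1)$-curve }E\subset\Phi .
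\end{equation}
Let $\mathcal E$ be the sum of all $(-1)$-curves in $\Phi$, let $V_i$ and $V_j$ be the first and the last component of $V$ meeting $\mathcal E$, and set
\[
R=V_i+\dots+V_j+\mathcal E .
\]
By \eqref{eq: twice} and the choice of $i$ and $j$, each component of $R$ has intersection number at least $2$ with the rest of $R$, also when $i=j$. A component $\Theta$ of $\Phi$ outside $R$ is not a $(-1)$-curve, so it has $K\Theta\ge0$. For the components $\Theta$ of $\Phi$ we thus have
\begin{align*}
(K+R)\Theta&=(R-\Theta)\Theta-2\ge0&&\text{if }\Theta\subset R,\\
(K+R)\Theta&\ge R\Theta\ge0&&\text{if }\Theta\not\subset R.
\end{align*}
But $(K+R)\Phi=0$, so equality holds everywhere. As $\Phi$ is connected, the second line shows that $R$ is the whole support of $\Phi$; in particular $i=1$ and $j=s$. The first line now gives $V\mathcal E=2$, with $V_1\mathcal E=V_s\mathcal E=1$ if $s\ge2$. By \eqref{eq: twice}, $\mathcal E$ is a single curve, and it closes $V$ to a cycle.
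\end{proof}

\begin{lem}\label{lem: arm}
In Lemma \ref{lem: cycle}, suppose that $\eta$ contracts $m\ge1$ components of $\Phi$ and leaves $k$. Then it contracts $E,V_s,\dots,V_{k+1}$, in this order, and $V$ has type
\[
[m+3,2^{m-1}]\quad\text{if }k=1,\qquad[m+2,2^{k-2},3,2^{m-1}]\quad\text{if }k\ge2 .
\]
In both cases $KV=m+1$.
\end{lem}

\begin{proof}
Put $V_{s+1}=E$, and keep the names of curves under contraction. Suppose that at some stage the fibre is supported on a cycle $V_1,\dots,V_t$ in which $V_2,\dots,V_{t-1}$ still have their original self-intersections, which are at most $-2$. This is so at the start, with $t=s+1$. The curve $V_1$ meets the section, so it has multiplicity $1$ in the fibre, and $-V_1^2=V_1(\Phi-V_1)\ge2$. Hence only $V_t$ can be a $(-1)$-curve.

If $t\ge3$, contracting $V_t$ raises $V_1^2$ and $V_{t-1}^2$ by $1$ and leaves a cycle $V_1,\dots,V_{t-1}$ of the same kind. If $t=2$, it raises $V_1^2$ by $4$ and leaves an irreducible fibre with a double point. This proves the claim on the order. On $Y$ we have $V_1^2=0$ if $k=1$, and $V_1^2=\dots=V_k^2=-2$ if $k\ge2$. Undoing the $m$ contractions gives the stated types.
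\end{proof}

\begin{prop}\label{prop: section}
If $CF=1$, then $X$ arises from Example \ref{ex: 3} or Example \ref{ex: 5}.
\end{prop}

\begin{proof}
By Lemma \ref{lem: arm}, no curve contracted by $\eta$ meets $A$, so $A$ is a $(-3)$-curve. An arm in a fibre without $(-1)$-curves consists of $(-2)$-curves. Let $N$ be the number of fibres that contain a $(-1)$-curve. Since $\eta$ contracts $-K^2$ curves in all, Lemma \ref{lem: arm} gives $KC=1-K^2+N$. By Lemma \ref{lem: numerical}, $N=1$. So $C$ has weight $m+2$ and, for some $u\ge0$, its type is
\[
[2^u,3,m+3,2^{m-1}]\quad(k=1)\qquad\text{or}\qquad[2^u,3,m+2,2^{k-2},3,2^{m-1}]\quad(k\ge2).
\]
We apply (T1) and (T2).
\begin{itemize}
\item If $m=1$, the last entry is not $2$, so $u\ge1$. The reduction is $[2^{u-1},3,3,2^{k-1}]$ and must be initial. Hence $u=k=1$, and $C$ has type $[2,3,4]$.
\item If $m\ge2$, the last entry is $2$, so $u=0$. The reduction begins with $2$ and so cannot end with $2$, which means that $m=2$. The second reduction is $[4,2^{k-1}]$ and must be initial. Hence $k=1$, and $C$ has type $[3,5,2]$.
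\end{itemize}
In both cases $k=1$, so $\eta$ first blows up the double point of an irreducible fibre $F_1$. If $m=2$, the second centre lies on both $V_1$ and $V_2$, because $E$ meets both. These are the blow-ups of Examples \ref{ex: 3} and \ref{ex: 5}.

It remains to describe any other fibre $\Phi'$. A component $\Theta\not\subset C$ of $\Phi'$ has $K\Theta=0$, so it meets $C$ by \eqref{eq: ample}. If $\Phi'$ contains no arm, all its components meet $A$, and $\Phi'$ is irreducible. Otherwise $C$ has type $[2,3,4]$ and $\Phi'$ contains its $(-2)$-curve $U$, with multiplicity $1$. The other components of $\Phi'$ miss $A$, so they all meet $U$. As $U(\Phi'-U)=2$, there are one or two of them, and $\Phi'$ has type $I_2$, $III$, $I_3$ or $IV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: pencil}, $CF$ equals $2$ or $1$. In the first case Proposition \ref{prop: bisection} gives the first row of the table. In the second case Proposition \ref{prop: section} gives the other two.
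\end{proof}

\end{document}
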